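\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title[Crossing traffic on separated lanes]{A moving phase for Biham--Middleton--Levine crossing traffic on separated lanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when two perpendicular streams of pedestrians or cars on a lattice block each other forever. The Biham--Middleton--Levine automaton is known to jam at high density. Angel, Holroyd and Martin conjectured that at low density every individual moves infinitely often. We prove this statement on the infinite lattice when the streams use lanes of which no two are adjacent. The reason is deterministic: on such lanes the dynamics can inherit a gridlock from the initial state, but cannot create one. For lanes at distance $D\ge2$ the moving phase contains all densities below $2/3$, and the transition to gridlock takes place at density $1-(\kappa+o(1))/D$, where $\kappa$ is a percolation constant. The same holds for a stochastic model in which individuals take turns at crossings. Without this rule, the stochastic model on a large periodic box ends in gridlock at arbitrarily low density. The case of adjacent lanes and the positivity of the asymptotic speed remain open.
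\end{abstract}

\bigskip
{\small\textbf{Keywords:} Crossing traffic; gridlock; cellular automata; oriented percolation.}

{\small\textbf{AMS Subject Classification:} 60K35, 82C22, 37B15, 90B20}

\section{Introduction}

Two streams that have to cross may sort themselves into moving patterns, see Ref.~\cite{CAH}, or they may come to a permanent halt. Deciding between these outcomes is a basic problem in the modeling of crowds and of city traffic. Hittmeir, Ranetbauer, Schmeiser and Wolfram, Ref.~\cite{HRSW}, derived and analyzed continuum equations for red individuals walking to the right and blue individuals walking upwards. In their simulations a small change in the way conflicts are resolved turns a flowing crossing into a deadlock. They also point out that local correlations separate the underlying lattice model from its mean-field description. Whether the individuals themselves get stuck therefore has to be decided on the lattice.

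The standard setting for this question is the automaton of Biham, Middleton and Levine (BML), Ref.~\cite{BML}, in which the two colors move at alternate time steps. Angel, Holroyd and Martin, Ref.~\cite{AHM}, proved that on $\Z^2$ every individual eventually stops if the initial density $p$ is close to one. They conjectured that there is a $p_c\in(0,1)$ above which this happens and below which every individual moves infinitely often. Simulations suggest $p_c\approx0.35$. The low density half of the conjecture is not known for any $p>0$. The available results in this direction treat a variant in which queues advance as a whole, either on a periodic box with vanishing density, Ref.~\cite{AB}, or at a single crossing, Ref.~\cite{BGI}. A recent account is given in Ref.~\cite{HBK}. Grids with stretches of road between the crossings have been studied by simulation and by min-plus methods, see Refs.~\cite{HS,CS,FGQ}. The idea that the priority rule at junctions governs gridlock goes back at least to Daganzo's analysis of freeways, Ref.~\cite{Dag}.

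In this work we keep the BML dynamics unchanged, but place the individuals on rows and columns of which no two are adjacent. Queues can still spill back through arbitrarily many crossings, and an individual can still be trapped on a crossing and block the other stream. Nevertheless, we show that a stretch of lane can jam permanently only behind another one that filled up strictly earlier or was full from the start. Following these stretches leads back to time zero, so that every gridlock is rooted in the initial state (Theorem~\ref{t:main}). This reduces a question about infinite time to a static percolation problem. We obtain a moving phase and a jammed phase for every lane distance $D\ge2$, and locate the transition to leading order for large $D$ (Theorem~\ref{t:phase}). To our knowledge this is the first proof of a moving phase for the BML dynamics with independent random initial data of positive density on an infinite grid of lanes. The proof of the jammed phase adapts the blocking paths of Ref.~\cite{AHM}. The new ingredient is the ordering argument that excludes every other way of jamming.

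We do not settle the conjecture for $D=1$, where the ordering argument fails. For fixed $D\geq 2$ we do not show that there is only one transition point. Our lower bound for the distance walked is logarithmic in time, and we do not prove that the speed is positive.

Section~\ref{s:mod} sets up the deterministic and stochastic models. Section~\ref{s:grid} shows that they cannot create gridlock. Section~\ref{s:phase} deduces the phase transition and bounds the waiting times. Section~\ref{s:box} treats the periodic box, where the outcome is reversed if the individuals do not take turns.

\section{Lattice models for crossing flows on separated lanes}\label{s:mod}

\subsection{Lanes, crossings and segments}
Let $X,Y\subset\Z$ be unbounded above and below, and assume that neither set contains two consecutive integers. The rows $\Z\times\{y\}$, $y\in Y$, are the \emph{red lanes}, directed to the right. The columns $\{x\}\times\Z$, $x\in X$, are the \emph{blue lanes}, directed upwards. A site on a lane is a \emph{cell}, and a site of $X\times Y$ is a \emph{crossing}. The cells strictly between two successive crossings of a lane form a \emph{segment}. By assumption no segment is empty. A \emph{path} is a sequence of segments, each of which starts at the crossing where the previous one ends. At this crossing the path either goes straight or turns.

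The lanes have \emph{distance $D$} if $X=Y=D\Z$ with $D\ge2$. Each segment then has $D-1$ cells. In this case we also consider the periodic box $(\Z/ND\Z)^2$ with $N\ge2$ lanes of each color.

Each cell holds at most one individual. An individual stays on a lane of its own color and moves forward one cell at a time, into a cell that is vacant immediately before the move. In particular, a cell is never left and entered at the same instant. The state at time $t$ is the state after the moves made at time $t$, and there are no moves at time $0$. A segment is \emph{full} if all its cells are occupied. An individual on the last cell of a segment is \emph{waiting} at the following crossing. An individual \emph{stops} if it makes only finitely many moves.

Under the law $\PP_p$ the cells are initially occupied independently with probability $p$. Every crossing also carries an independent fair label, red or blue, which gives the color of its initial occupant if there is one.

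\subsection{The cellular automaton}
At the times $1,3,5,\dots$ every blue individual with a vacant cell ahead moves up. At the times $2,4,6,\dots$ every red individual with a vacant cell ahead moves right. This is the rule of Refs.~\cite{BML,AHM}. Only the initial state is restricted to the lanes.

\subsection{Stochastic individual based models}
Every cell carries an independent Poisson clock of rate one. In the \emph{uncontrolled model}, the occupant of a cell moves whenever the clock rings and the cell ahead is vacant. This is a continuous time version of the model of Ref.~\cite{HRSW} without sidestepping.

The \emph{turn-taking model} has one additional rule. If an individual leaves a crossing while an individual of the other color is waiting there, the crossing is reserved for the latter until it has entered. Both models are finite range interacting particle systems and are constructed from the clocks in the usual way, see Ref.~\cite{Lig}.

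The automaton and the turn-taking model share the three properties on which our analysis rests.

\begin{lemma}\label{l:prop}
The automaton, and almost surely the turn-taking model, satisfy the following, on $\Z^2$ and on the periodic box.
\begin{itemize}
\item[(T)] If an individual leaves a crossing at a time when an individual of the other color is waiting there, then nobody enters the crossing before the latter does.
\item[(P)] If an individual stays in its cell forever, then there is no time after which the cell ahead stays vacant.
\item[(F)] There is no infinite path $e_1,e_2,\dots$ with times $t_1>t_2>\dots$ such that an individual enters $e_i$ at time $t_i$ for every $i$.
\end{itemize}
\end{lemma}

\begin{proof}
In the automaton, a crossing left at time $t$ is vacant at time $t$, and the other color moves at time $t+1$. This gives (T). Property (P) is clear, and (F) holds because the times are positive integers.

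In the turn-taking model (T) is the additional rule. Almost surely every clock rings at arbitrarily large times. If the cell ahead of an individual stayed vacant, the individual would therefore enter it, unless it is a crossing reserved for someone else, who would then enter it. This proves (P).

On the periodic box (F) holds because only finitely many moves occur in bounded time. On $\Z^2$, an entry into a segment requires a ring at the crossing where it starts, and the crossings along a path are distinct. The probability that $n$ given distinct clocks ring at decreasing times in $[0,t]$ is at most $t^n/n!$. There are $2^{n-1}$ paths of $n$ segments with a given first segment. Since $2^{n-1}t^n/n!\to0$, a union over the first segment and over integer $t$ gives (F).
\end{proof}

\section{Gridlock cannot be created}\label{s:grid}

In this section the initial state is arbitrary, and the dynamics is any evolution with the properties (T), (P) and (F). The \emph{target} of an individual on a crossing is the segment of its lane that starts there. We first describe what can happen in front of a waiting individual.

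\begin{lemma}\label{l:wait}
Let the individual $c$ be waiting at the crossing $J$ at time $t$, and let $f\in(t,\infty]$ be the time at which it enters $J$.
\begin{itemize}
\item[(i)] During $[t,f)$ the crossing is occupied by at most one individual of each color. If one of them has the color of $c$, it is on $J$ already at time $t$.
\item[(ii)] Let $c'$ be one of these individuals and let $d\le\infty$ be the time at which it leaves $J$. Then nobody enters the target of $c'$ during $[t,d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Individuals of the color of $c$ can enter $J$ only from the cell of $c$. Hence none does so during $[t,f)$, and such a $c'$ is the occupant of $J$ throughout $[t,d)$. Its target can be entered only from $J$. This does not happen during $(t,d)$. It does not happen at time $t$ either, since $J$ cannot be left and entered at the same instant.

If an individual of the other color leaves $J$ during $[t,f)$, then by (T) nobody enters $J$ from that moment until time $f$. So at most one individual $c'$ of that color is on $J$ during $[t,f)$, and no individual of that color leaves $J$ during $[t,d)$.
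\end{proof}

\begin{definition}
A path is \emph{admissible} if it goes straight only at crossings that are initially occupied by an individual of the lane it is following. It may turn at any crossing. A path is \emph{initially full} if all its segments are full at time $0$.
\end{definition}

\begin{theorem}[Gridlock is inherited from the initial state]\label{t:main}
If some individual stops, then there is an infinite, admissible, initially full path such that the individuals in its segments never move.
\end{theorem}

On the periodic box an infinite path necessarily repeats segments.

\begin{proof}
\emph{Step 1: the cell ahead of a final position is a final position.}
Suppose that $c$ stays in its cell forever. If the cell ahead is not a crossing, it can be entered only from the cell of $c$. Once vacant it would stay vacant, so by (P) it is occupied forever by one individual. If the cell ahead is a crossing, Lemma~\ref{l:wait} shows that its state changes only finitely often. By (P) it is eventually occupied forever by one individual.

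Call a segment \emph{dead} if each of its cells is the final position of some individual. By what we have just shown, the individual that stops leads us to a crossing with a final occupant. The target of the final occupant of a crossing is dead. Moreover, the crossing at the end of a dead segment $e$ has a final occupant. We denote the target of that occupant by $e^+$. Thus we obtain an infinite path of dead segments with $e_{i+1}=e_i^+$.

\emph{Step 2: dead segments are ordered in time.}
For a dead segment $e$, let $u(e)$ be the time at which the final occupant of its first cell arrives there, with $u(e)=0$ if it is there initially. This is the last time at which anybody enters $e$. The other final occupants of $e$ are ahead of this individual and never leave $e$. Hence they are all in $e$ at time $u(e)$, and they fill it. In particular the foremost one is waiting at the next crossing from time $u(e)$ on, forever.

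Apply Lemma~\ref{l:wait} to this individual, with $t=u(e)$ and with $c'$ the final occupant of the crossing, so that $f=d=\infty$. By (ii), nobody enters $e^+$ during $[u(e),\infty)$. Therefore
\begin{equation}\label{e:order}
u(e^+)<u(e)\qquad\text{or}\qquad u(e^+)=0 .
\end{equation}

\emph{Step 3: back to time zero.}
By \eqref{e:order} and (F), there is an $i_0$ with $u(e_{i_0})=0$, and then $u(e_i)=0$ for all $i\ge i_0$. These segments are full at time $0$ and their individuals never move. Suppose that the path goes straight from $e_i$ to $e_{i+1}$ for some $i\ge i_0$. Then the final occupant of the crossing between them belongs to their common lane. By Lemma~\ref{l:wait}(i) with $t=0$, it is there initially. Hence $e_{i_0},e_{i_0+1},\dots$ is admissible.
\end{proof}

\begin{corollary}
If all crossings are vacant initially, then no individual of the automaton stops, however the segments are filled.
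\end{corollary}

\begin{proof}
An admissible path has to turn at every crossing, so it contains a blue segment. If this segment is full, its foremost individual moves at time $1$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t:main} uses neither the geometry of the grid nor any estimate on waiting times. It applies to every network of single file lanes in which a crossing belongs to two lanes and successive crossings are separated by a nonempty finite segment. The timing of the moves is arbitrary, subject to (T), (P) and (F).
\end{remark}

Theorem~\ref{t:main} has a near converse, modeled on Lemma~3 of Ref.~\cite{AHM}. Call a segment \emph{secured} if initially it is full, the crossing at its end is occupied, and an individual of the other color is waiting at that crossing.

\begin{lemma}\label{l:conv}
The individuals in the segments of an infinite admissible path of secured segments never move.
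\end{lemma}

\begin{proof}
Let $e_1,e_2,\dots$ be the path and let $f_i$ be the time of the first move in $e_i$. Since $e_i$ is full, this is the time at which its foremost individual enters the crossing $J$ at its end. Suppose that $f_i<\infty$. We claim that somebody enters $e_{i+1}$ at a time $t_{i+1}<f_i$.

The initial occupant of $J$ leaves before time $f_i$. If its target is $e_{i+1}$, the claim holds. Otherwise admissibility shows that the path turns at $J$ and that this occupant belongs to the lane of $e_i$. When it leaves, the individual of the other color is still waiting. By (T) that individual enters $J$ next, and it has to leave into $e_{i+1}$ before time $f_i$. This proves the claim.

Since $e_{i+1}$ is initially full, $f_{i+1}<t_{i+1}$. Repeating the argument gives $t_{i+1}>t_{i+2}>\dots$, which contradicts (F).
\end{proof}

\subsection{Example: adjacent lanes}
The separation of the lanes cannot be dropped. Let all rows and columns be lanes and fix $k\ge1$. For every $i\in\Z$ place a red individual at $(i-k,i)$ and a blue one at $(i+1,i-k)$. In the automaton nobody is blocked during the first $2k$ steps, because the red individuals stay in $\{x\le y\}$ and the blue ones in $\{x\ge y+1\}$. At time $2k$ they occupy the sites $(i,i)$ and $(i+1,i)$, and each blocks the next one forever. Here a state of zero density, with no blocked individual, creates a gridlock.

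\section{The phase transition on the infinite lattice}\label{s:phase}

\subsection{A constrained percolation model}
Consider $\Z^2$ with its edges oriented to the right and upwards. Let the edges be open independently with probability $q$, and give the vertices independent fair labels, red or blue. An oriented path of edges is \emph{allowed} if it passes horizontally straight only through red vertices and vertically straight only through blue vertices. It may turn anywhere. Let $q_*$ be the infimum of those $q$ for which an infinite allowed open path exists with positive probability.

\begin{lemma}\label{l:perc}
We have $2/3\le q_*<1$.
\end{lemma}

\begin{proof}
At each vertex a path can turn, and with probability $1/2$ it can also go straight. The vertices and edges of an oriented path are distinct. Hence the expected number of allowed open paths of $n$ edges with a given first edge is
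\begin{equation}\label{e:moment}
q^n(3/2)^{n-1}.
\end{equation}
This tends to zero for $q<2/3$.

For the upper bound, label an edge by $(i,n)\in\Z^2$ if its midpoint satisfies $x-y=i+\frac12$ and $x+y=n+\frac12$. The edge is horizontal if $i+n$ is even and vertical otherwise. A turn leads from $(i,n)$ to $(i,n+1)$. Going straight leads to $(i+1,n+1)$ from a horizontal edge, and to $(i-1,n+1)$ from a vertical one. For $M\ge1$ let $G(i,k)$ be the event that
\begin{itemize}
\item all edges $(j,n)$ with $|j-i|\le1$ and $2Mk\le n\le 2M(k+1)$ are open, and
\item among the edges $(i,n)$ with $2Mk\le n<2M(k+1)$, some horizontal edge ends at a red vertex and some vertical edge ends at a blue vertex.
\end{itemize}
On $G(i,k)$ there are allowed open paths from $(i,2Mk)$ to both edges $(i\pm1,2M(k+1))$, each going straight exactly once. Such paths can be concatenated. Furthermore
\[
\PP(G(i,k))\ge q^{3(2M+1)}\,(1-2^{1-M}),
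\]
which is arbitrarily close to one if first $M$ is chosen large and then $q$ close to one.

The events $G(i,k)$ have a finite range of dependence that does not depend on $M$. By Ref.~\cite{LSS}, a family with a given finite range of dependence dominates an independent family of any prescribed density below one, provided its own probabilities are close enough to one. Oriented site percolation with steps $(i,k)\to(i\pm1,k+1)$ has a critical density below one, see Ref.~\cite{Dur}. Hence an infinite allowed open path exists with positive probability for some $q<1$.
\end{proof}

\subsection{Moving and jammed phases}
We set $\kappa=\log(1/q_*)$, so that $0<\kappa\le\log(3/2)$.

\begin{theorem}[Phase transition]\label{t:phase}
Consider the automaton or the turn-taking model on $\Z^2$ with initial law $\PP_p$.
\begin{itemize}
\item[(i)] For any separated lanes $X,Y$ and any $p<2/3$, almost surely every individual moves infinitely often.
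\end{itemize}
If the lanes have distance $D\ge2$, the following also hold.
\begin{itemize}
\item[(ii)] For each $p$, either almost surely every individual moves infinitely often, or almost surely every individual stops.
\item[(iii)] The first alternative holds if $p^{D-1}<q_*$, and the second holds if
\[
p^{D-1}-2\sqrt{1-p}>q_* .
\]
\item[(iv)] Let $p_-(D)$ be the infimum of the densities for which the second alternative holds, and $p_+(D)$ the supremum of those for which the first holds. Then
\[
\frac23\le p_-(D)\le p_+(D)<1,\qquad \lim_{D\to\infty}D\,\big(1-p_\pm(D)\big)=\kappa .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Identify the crossings with the vertices of $\Z^2$ and the segments with its edges, and use the labels from the definition of $\PP_p$. An admissible path is then allowed. The segments are initially full independently of each other and of the labels. This happens with probability at most $p$ in general, and with probability $q=p^{D-1}$ for lanes at distance $D$. Theorem~\ref{t:main} and Lemma~\ref{l:perc} now give (i) and the first half of (iii).

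For (ii), suppose that some individual stops with positive probability, and consider the path from Theorem~\ref{t:main}. Almost surely no admissible path is eventually straight, since this would require all crossings on a half-lane to have the same label. So the path contains segments of both colors. Call a segment \emph{frozen} if it is initially full and its individuals never move. By countability and translation invariance, every red segment and every blue segment is frozen with positive probability. The evolution is a translation equivariant function of independent variables. It is therefore ergodic under each of the shifts by $(D,0)$ and $(0,D)$. Hence almost surely every lane contains frozen segments arbitrarily far ahead, and every individual stops.

For the second half of (iii), put $\tilde q=q-2\sqrt{1-p}>q_*$. At a crossing, let $A$ and $B$ be the events that the red, respectively blue, segment ending there is secured. The pairs $(A,B)$ at different crossings are independent, and they are independent of the labels. We have
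\begin{align*}
\PP_p(A)=\PP_p(B)&=p^2q\ \ge\ q-2(1-p)\ \ge\ \tilde q,\\
\PP_p(A\cap B)&=pq^2\ \ge\ (p^2q)^2\ \ge\ \tilde q^{\,2},\\
\PP_p(A^c\cap B^c)&=1-2p^2q+pq^2\ \le\ (1-q)^2+4(1-p)\ \le\ (1-\tilde q)^2 .
\end{align*}
These inequalities cover all nontrivial increasing events in $\{0,1\}^2$. So the secured segments dominate independent edges of density $\tilde q$, and with positive probability they contain an infinite allowed path. All inner crossings of this path are occupied, so it is admissible. By Lemma~\ref{l:conv} some individual stops with positive probability, and (ii) applies.

For (iv), part (iii) gives $p_-(D)\ge q_*^{1/(D-1)}\ge2/3$, and $D(1-q_*^{1/(D-1)})\to\kappa$. Part (ii) gives $p_-\le p_+$. The function $p\mapsto p^{D-1}-2\sqrt{1-p}$ is continuous and increasing, with value $1>q_*$ at $p=1$. Hence $p_+(D)<1$. For $0<a<\kappa$, its value at $p=1-a/D$ tends to $e^{-a}>q_*$. Thus $p_+(D)\le1-a/D$ for large $D$, which proves the limit.
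\end{proof}

\begin{remark}
For $D=2$ the lanes cover three quarters of $\Z^2$. The moving phase therefore extends at least to $1/2$ individual per lattice site. This is more than the value of about $0.35$ at which simulations jam when all rows and columns are used.
\end{remark}

\subsection{Waiting times}
The ordering argument also yields an explicit bound on the duration of a jam.

\begin{proposition}
Consider the automaton on lanes at distance $D$, with $p^{D-1}<2/3$. Almost surely, for every individual and all sufficiently large integers $t$, the individual moves during $(t,(6D+13)t]$. In particular, it makes at least $\log t/\log(6D+13)-O(1)$ moves up to time $t$.
\end{proposition}

\begin{proof}
Let $K=2D+4$, and let $F(e,t)$ be the first time $s\ge t$ at which the segment $e$ is not full. A vacancy inside a segment, with an individual directly behind it, moves back by one cell within two steps. Hence an individual with a vacant cell ahead of it in its segment moves within $2(D-2)$ steps. In particular, the first cell of $e$ is vacant at some time in $[t,F(e,t)+2(D-2)]$.

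Let $c$ be waiting at $J$ at time $t$, and let it enter at time $f$. Let $m$ be the maximum of $t$ and of the values $F(e',t)$, where $e'$ runs over the targets of the at most two individuals in Lemma~\ref{l:wait}. By part (ii) of that lemma, whenever one of them is on $J$ at a time $s\ge m+2(D-2)$, the cell ahead of it is vacant. From time $m+2(D-2)$ until $f$, somebody therefore enters or leaves $J$ within any two steps. At most four such events occur after time $t$, including the entry of $c$. Thus
\begin{equation}\label{e:rec}
f\le m+K .
\end{equation}

Now let $e_0$ be full at time $t$. Let $u_0\le t$ be the last time up to $t$ at which it was entered, with $u_0=0$ if there is none. It is full throughout $[u_0,t]$, so $F(e_0,t)=F(e_0,u_0)$. Apply \eqref{e:rec} at time $u_0$ to its foremost individual. Either $F(e_0,u_0)\le u_0+K$, or there is a following segment $e_1$, full at time $u_0$, with
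\[
F(e_0,u_0)\le F(e_1,u_1)+K .
\]
Here $u_1$ is the last time up to $u_0$ at which $e_1$ was entered, or $0$ if there is none. Lemma~\ref{l:wait} shows that $u_1\le\max(u_0-1,0)$, and that the step from $e_0$ to $e_1$ is admissible if $u_0=0$.

Iterate this construction. At most $t$ of the segments have $u_i>0$, and the remaining ones form an admissible, initially full path. Let $R$ bound the number of segments in any such path that starts at most $t$ steps after $e_0$. If $R$ is finite, the iteration ends and gives
\begin{equation}\label{e:F}
F(e_0,t)\le t+K(t+R).
\end{equation}
This is trivially true also if $e_0$ is not full at time $t$.

Fix an individual, and consider the crossing that it occupies or approaches at time $t$. By \eqref{e:rec} and the first paragraph, its next move occurs at the latest at time $\max_{e}F(e,t)+2K$, where $e$ runs over the two segments starting at that crossing. For $t\ge2$, all paths relevant for \eqref{e:F} start within distance $3Dt$ of its initial position. By \eqref{e:moment}, the probability that one of them has more than $t$ segments is $O\big(t^2(3p^{D-1}/2)^t\big)$. This is summable, so by the Borel--Cantelli lemma we may take $R=t$ for all large $t$. The next move then occurs by time $t+K(2t+2)\le(1+3K)t=(6D+13)t$.
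\end{proof}

\section{The periodic box and the role of turn-taking}\label{s:box}

On a periodic box the effect of the rule (T) can be isolated. The lanes and the initial law are the same in both parts of the following theorem.

\begin{theorem}\label{t:box}
Let $D\ge2$ and $0<p<2/3$, and consider the periodic box with $N$ lanes of each color and initial law $\PP_p$.
\begin{itemize}
\item[(i)] In the automaton and in the turn-taking model, the probability that some individual ever stops is at most $2N^2(3p^{D-1}/2)^N$.
\item[(ii)] In the uncontrolled model, the probability that every individual stops tends to one as $N\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{t:main}, an individual can stop only if there is an admissible, initially full path of $N$ segments. Each segment increases $x+y$ by $D$ modulo $ND$. So the segments and inner crossings of such a path are distinct, and \eqref{e:moment} applies with $q=p^{D-1}$. It remains to sum over the $2N^2$ possible first segments.

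(ii) The number $n$ of individuals on a lane is conserved and has mean $Np(D-\frac12)<N(D-1)$. By Hoeffding's inequality and a union bound, with probability tending to one all lanes satisfy
\begin{equation}\label{e:count}
D\le n<N(D-1).
\end{equation}

Call a cycle of individuals, each standing directly ahead of the previous one in that individual's walking direction, a \emph{loop}. Its members never move again. By \eqref{e:count} a loop is not contained in a single lane, so it has members of both colors. It then winds around the box in both directions and meets every lane. Once a loop is present, every individual stops. The process is a finite Markov chain. It therefore suffices to show that from every state satisfying \eqref{e:count}, some finite sequence of legal moves produces a loop.

\emph{Clearing the crossings.} Start from an occupied crossing, and pass repeatedly from an individual to the cell ahead of it. If no vacant cell is reached, there is a loop already. Otherwise move each individual of this chain by one cell, beginning at the front. This vacates the starting crossing and fills the vacant cell. All other cells keep their status, occupied or vacant. If the filled cell is not a crossing, the number of occupied crossings has decreased. If it is a crossing, repeat the operation starting from there.

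This repetition cannot continue forever. While it lasts, the set of occupied segment cells does not change, and individuals move only to crossings and to cells of this set. If it never ended, some individual would travel around its whole lane. All $N(D-1)$ segment cells of that lane would then be occupied, contrary to \eqref{e:count}. So we reach either a loop or a state in which all crossings are vacant.

\emph{Building a loop.} While all crossings are vacant, a single lane can be moved on its own. It is a totally asymmetric exclusion process on a ring, which can reach every arrangement of its individuals. We rearrange the lanes one after another, leaving the crossings vacant each time.

Consider the closed staircase path through the crossings $(kD,kD)$ and $((k+1)D,kD)$, $k\in\Z/N\Z$. It contains exactly one segment of every lane. By \eqref{e:count} we can fill this segment, place one further individual of the lane so that it waits at the crossing where the segment starts, and put the others on segment cells. Finally, let these $2N$ waiting individuals enter their crossings, which are distinct. The staircase is now a loop.
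\end{proof}

\begin{remark}
The uncontrolled model satisfies (P) and (F), so Theorem~\ref{t:box} shows that (T) cannot be omitted from Theorem~\ref{t:main}. By the example in Section~\ref{s:grid}, the separation of the lanes cannot be omitted either. A proof of the conjecture of Ref.~\cite{AHM} for $D=1$ has to rule out synchronized arrivals like those in that example.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHM} O.~Angel, A.~E.~Holroyd and J.~B.~Martin, The jammed phase of the Biham--Middleton--Levine traffic model, \emph{Electron. Commun. Probab.} 10 (2005), 167--178.

\bibitem{AB} T.~D.~Austin and I.~Benjamini, For what number of cars must self organization occur in the Biham--Middleton--Levine traffic model from any possible starting configuration?, arXiv:math/0607759.

\bibitem{BGI} I.~Benjamini, O.~Gurel-Gurevich and R.~Izkovsky, The Biham--Middleton--Levine traffic model for a single junction, arXiv:math/0703201.

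\bibitem{BML} O.~Biham, A.~A.~Middleton and D.~Levine, Self-organization and a dynamical transition in traffic-flow models, \emph{Phys. Rev. A} 46 (1992), R6124.

\bibitem{CS} D.~Chowdhury and A.~Schadschneider, Self-organization of traffic jams in cities: effects of stochastic dynamics and signal periods, \emph{Phys. Rev. E} 59 (1999), R1311.

\bibitem{CAH} J.~Cividini, C.~Appert-Rolland and H.~J.~Hilhorst, Diagonal patterns and chevron effect in intersecting traffic flows, arXiv:1209.1529.

\bibitem{Dag} C.~F.~Daganzo, The nature of freeway gridlock and how to prevent it, Research report, Institute of Transportation Studies, Berkeley, 1995.

\bibitem{Dur} R.~Durrett, Oriented percolation in two dimensions, \emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{FGQ} N.~Farhi, M.~Goursat and J.-P.~Quadrat, The traffic phases of road networks, arXiv:1302.0908.

\bibitem{HBK} G.~Hertzberg Rabinovich, O.~Biham and E.~Katzav, Structure and dynamics in the low-density phase of a two-dimensional cellular automaton model of traffic flow, arXiv:2601.01180.

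\bibitem{HRSW} S.~Hittmeir, H.~Ranetbauer, C.~Schmeiser and M.-T.~Wolfram, Derivation and analysis of continuum models for crossing pedestrian traffic, arXiv:1612.07582.

\bibitem{HS} T.~Horiguchi and T.~Sakakibara, Numerical simulations for traffic-flow models on a decorated square lattice, \emph{Physica A} 252 (1998).

\bibitem{Lig} T.~M.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey, Domination by product measures, \emph{Ann. Probab.} 25 (1997), 71--95.

\end{thebibliography}

\end{document}
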